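# Graph coarsening with near-optimal spectral guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much accuracy is lost by insisting that a reduced model of a graph be obtained by contracting edges? This paper shows that, once the coarse edges may be reweighted, the loss is only polylogarithmic. For every $k$ and $\epsilon$, every weighted graph has a coarsening with $O(k\log(2k)/\epsilon^2)$ edges whose lifted Laplacian pseudoinverse matches the original one on all vectors, with relative error $\epsilon$ and additive error $\eta$. For fixed $\epsilon$ and polynomially bounded weights, $\eta$ is within a polylogarithmic factor of $1/\lambda_{k+1}$, which is the error made by keeping the first $k$ eigenvectors.

The contraction sets are connected, the lifting is piecewise constant, and the coarse graph is a minor of the input. No eigengap, degree bound or geometry is assumed. Two-sided multiplicative bounds for the small eigenvalues follow, together with guarantees for eigenspaces, resolvents and sparse cuts. The construction takes polynomial time.

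## 1 Introduction

Many computations on a large graph depend mainly on its slowly varying modes. It is then natural to carry them out on a smaller graph with the same modes.

For the removal of edges, this is well understood. Every graph on $N$ vertices has a reweighted subgraph with $O(N\log N/\epsilon^2)$ edges whose Laplacian is correct up to a factor $1\pm\epsilon$ (Spielman and Teng, 2011; Spielman and Srivastava, 2011).

The usual way to remove vertices is *coarsening*, in which connected sets are contracted to single vertices (Karypis and Kumar, 1998). Its theory is largely conditional. Following Loukas and Vandergheynst (2018), Loukas (2019) proved that a coarsening with small *restricted spectral approximation* error has good spectral and cut properties; see also Jin et al. (2020). He left open how small the error can be at a given size, and whether the optimum can be approximated in polynomial time. Later methods learn the coarse weights (Cai et al., 2021) or the contractions (Marsch et al., 2026) from data.

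Two lines of work come closer to a general theorem.

Li and Schild (2018) showed that, for any $k$-dimensional subspace, some reweighted minor with $O(k\log k/\epsilon^2)$ edges preserves the quadratic form of the pseudoinverse on that subspace. Related procedures appear in Bravo-Hermsdorff and Gunderson (2019) and Forster et al. (2021). Applied to the principal eigenspace, their theorem bounds the coarse eigenvalues from above. It says nothing about the orthogonal complement, so it neither excludes spurious small eigenvalues nor controls the eigenvectors.

Fornace and Lindsey (2025) do control the whole operator. They compress a reversible Markov chain onto selected states, as in Kron reduction (Dörfler and Bullo, 2013). The reduced graph is rewired, however, and the error bound is governed by the time needed to hit the selected states. This time can exceed $1/\lambda_{k+1}$ by a power of $N$.

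**An unconditional guarantee.** This paper gives a counterpart of the sparsification theorem for coarsening (Theorem 3.2). As in sparsification, edges may be reweighted or dropped. Some such freedom is necessary: with the customary summed weights, even a path cannot be shrunk by more than a constant factor without distorting its spectrum (Proposition 3.7). Accuracy is measured on the entire pseudoinverse.

**Implications.**

- *The spectrum determines how far a graph can be coarsened.* The best additive error at size about $k$ is about $1/\lambda_{k+1}$, up to polylogarithmic factors in size and error, and it is attained in polynomial time. This answers the two questions above for reweighted coarsening and the present error measure. It does not answer them for restricted spectral approximation itself.
- *The guarantees are two-sided.* All eigenvalues below $\lambda_{k+1}/\mathrm{polylog}$ are preserved up to a factor $1\pm O(\epsilon)$, index by index. The corresponding eigenspaces are recovered by copying each coarse value to its contraction set.
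- *Structure is retained.* The coarse graph is a minor, so planarity, bounded treewidth and all other minor-closed properties survive.

## 2 Graph coarsening with reweighting

### 2.1 Graphs with vertex masses

Let $G=(V,E,w)$ be a connected graph with $N\ge2$ vertices and combinatorial Laplacian $L$. Each vertex has a mass $\mu_u>0$, and $M=\operatorname{diag}(\mu)$. Write
$$\langle x,y\rangle=\sum_u\mu_ux_uy_u,\qquad \|x\|^2=\langle x,x\rangle,\qquad \|x\|_L^2=x^\top Lx=\sum_e w_e(\nabla_ex)^2,$$
where $\nabla_ex=x_u-x_v$ for $e=uv$.

The operator $\Delta=M^{-1}L$ is self-adjoint for this inner product. Its eigenvalues are $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$, with orthonormal eigenvectors $\varphi_i$. Unit masses give the combinatorial spectrum, and degrees give the normalized one. The *Green's operator* $\Gamma$ is the pseudoinverse of $\Delta$. For $b\perp1$,
$$\langle b,\Gamma b\rangle=\max_x\ \big(2\langle b,x\rangle-\|x\|_L^2\big).\tag{1}$$

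After rescaling, all weights and masses lie in $[1,W]$. Throughout,
$$\ell=\log(3NW),\qquad 0<\epsilon\le1/4,$$
and $C$ denotes a sufficiently large absolute constant that may change between occurrences.

### 2.2 Coarsening and lifting

**Definition 2.1 (Coarsening).** A coarsening $H$ of $G$ consists of a partition of $V$ into connected *contraction sets* $V_1,\dots,V_n$ and a connected, positively weighted graph on these sets. Two sets may be adjacent in $H$ only if an edge of $G$ joins them. The mass of $V_r$ is $\mu(V_r)$.

Let $P$ take $\mu$-averages over contraction sets, and let $P^+$ copy each coarse value back to its set. Then $P^+$ is an isometry with adjoint $P$, and $\Pi=P^+P$ is an orthogonal projection.

Denote by $\Delta_H$ the operator of $H$ and by $\tilde\lambda_i$ its eigenvalues. The lifted Green's operator is
$$\Gamma_H=P^+\Delta_H^{+}P.$$
Functions on $H$ are identified with their lifts. Measures on $V$ are moved to $H$ by summing over contraction sets. A coarsening of $H$ is again a coarsening of $G$.

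## 3 Approximating the Green's operator

This section states the main theorem, its consequences and its limits. All proofs are in the appendix.

### 3.1 The main theorem

**Definition 3.1.** A coarsening $H$ is an $(\epsilon,\eta)$-*approximation* of $G$ if
$$(1-\epsilon)\Gamma-\eta I\ \preceq\ \Gamma_H\ \preceq\ (1+\epsilon)\Gamma+\eta I.$$

**Theorem 3.2 (Near-optimal coarsening).** For every $G$, every $1\le k<N$ and every $\epsilon$, there are $(\epsilon,\eta)$-approximations of $G$ with

(a) $O\big(k\ell^2(\ell^2+\epsilon^{-2})\big)$ edges and $\eta=O\big(\ell^2/(\epsilon^2\lambda_{k+1})\big)$;

(b) $O\big(k\log(2k)/\epsilon^2\big)$ edges and $\eta=O\big(\ell^7/(\epsilon^5\lambda_{k+1})\big)$.

Both can be found by a randomized algorithm with an expected polynomial number of exact arithmetic and dense matrix operations.

Since $H$ is connected, the same bounds apply to its number of vertices.

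### 3.2 Implications for the graph spectrum

**Corollary 3.3 (Eigenvalues, resolvents and eigenspaces).** Let $H$ be an $(\epsilon,\eta)$-approximation of $G$. For every $q>0$,
$$\big\|q(\Delta+q)^{-1}-P^+q(\Delta_H+q)^{-1}P\big\|\le2(\epsilon+q\eta).$$
If $j\ge2$ and $\lambda_j\le\epsilon/\eta$, then $j\le n$ and
$$\frac{\lambda_j}{1+2\epsilon}\le\tilde\lambda_j\le\frac{\lambda_j}{1-2\epsilon}.$$
If also $\lambda_j<\lambda_{j+1}$, the canonical angles $\Theta$ between the spans of the first $j$ original and lifted coarse eigenvectors satisfy
$$\|\sin\Theta\|\le \frac{32\,\epsilon\,\lambda_{j+1}}{\lambda_{j+1}-\lambda_j}.$$

With Theorem 3.2(a), this covers all eigenvalues up to $\epsilon^3\lambda_{k+1}/(C\ell^2)$. Suppose, for example, that $\lambda_i$ grows like a fixed power of $i$, as on meshes. Then $j\cdot(\ell/\epsilon)^{O(1)}$ edges preserve the first $j$ eigenvalues.

### 3.3 Implications for graph partitioning

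One coarsening represents all sparse cuts at once, whatever their sizes.

**Corollary 3.4.** If $H$ is an $(\epsilon,\eta)$-approximation of $G$, then $\|x-\Pi x\|^2\le2\eta\|x\|_L^2$ for every $x$. In particular, for every $A\subseteq V$ there is a union $A'$ of contraction sets with
$$\mu(A\,\triangle\,A')\le4\eta\,w(A,V\setminus A).$$

### 3.4 Some limits of coarsening

The first bound shows that Theorem 3.2 is near-optimal on every graph.

**Proposition 3.5.** Every $(\epsilon,\eta)$-approximation with at most $k$ vertices has $\eta\ge(1-\epsilon)/\lambda_{k+1}$.

One logarithmic factor in $\eta$ is unavoidable, even if far more than $k$ vertices are allowed.

**Proposition 3.6.** Let $G$ be the hypercube with unit weights and masses and $N\ge4$ vertices, and let $k=\lceil\sqrt N\rceil$. Every $(\epsilon,\eta)$-approximation with at most $N^{2/3}$ vertices has $\eta\ge\log_2N/(180\lambda_{k+1})$.

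Finally, the summed weights of Laplacian consistent coarsening (Loukas, 2019) cannot be kept.

**Proposition 3.7.** Let $G$ be the path with unit weights and masses. Every coarsening with $n\ge2$ vertices and summed weights has $\tilde\lambda_2\ge 4N\lambda_2/(\pi^2n)$. Moreover, if some $y$ that is constant on contraction sets satisfies $\|\varphi_2-y\|_L\le\frac12\|\varphi_2\|_L$, then $n\ge N/23$.

## 4 Graph coarsening by reweighting and random contraction

The construction for Theorem 3.2(a) has three stages:

1. Raise the weights so that a few *terminals* are reached quickly from everywhere.
2. Contract and delete edges at random, while controlling the network seen by the terminals and the movement of mass.
3. Raise the remaining weights to remove spurious slow modes.

Part (b) follows from one further round of random contraction. Fix
$$\lambda=\lambda_{k+1},\qquad\delta=\frac{\epsilon}{20},\qquad q=\frac{\lambda}{3\ell},\qquad T=\frac{7}{\delta q}.$$

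Call a graph $H$ with terminal set $\mathcal T$ *admissible* if each component contains a terminal. For such a graph, define the following.

- $K_H$ is the inverse of $L_H$ restricted to the non-terminals, padded with zeros.
- $\tau_H=K_H\mu$ is the expected time to hit $\mathcal T$. It vanishes on $\mathcal T$ and solves $L_H\tau_H=\mu$ elsewhere.
- $z_Hx$ is the harmonic extension of $x\in\mathbb R^{\mathcal T}$, and $h^H_c$ is the extension of the indicator of the terminal $c$. The $h_c^H$ are nonnegative and sum to one.
- $S_H(x)=\|z_Hx\|_{L_H}^2$ is the Schur complement form.

The matrix $K_HM$, formed with the masses of $H$, is nonnegative with row sums $\tau_H$. Its spectral radius is therefore at most $\max\tau_H$, which gives
$$\|y\|^2\le(\max\tau_H)\,\|y\|_{L_H}^2\qquad\text{whenever }y|_{\mathcal T}=0.\tag{2}$$

### 4.1 Making a few vertices easy to hit

Selecting terminals well is not enough. In an unweighted graph of bounded degree, (2) shows that any $k\le N/2$ terminals leave $\max\tau=\Omega(N/k)$. On a three-dimensional grid, $1/\lambda_{k+1}$ is only of order $(N/k)^{2/3}$.

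The remedy is to reweight the edges by a Doob transform built from the resolvent. The transform is classical. Here it is applied repeatedly and at random, with the masses left unchanged.

> **Algorithm 1 (Terminal selection).** For $j=1,\dots,J=\lceil Ck\ell\rceil$:
>
> 1. Compute $R=q(\Delta+q)^{-1}$ for the current weights.
> 2. Draw a vertex $c_j=c$ with the probability $p_c$ given in (7), and add it to $\mathcal T$.
> 3. Set $g=1+\dfrac{\delta}{Jp_c}R(\cdot,c)$ and replace each weight $w_{uv}$ by $g_ug_vw_{uv}$.

**Proposition 4.1.** With probability at least $1/2$, the resulting graph $G'$ satisfies
$$\tau_{G'}\le T,\qquad(1-13\delta)\Gamma-TI\preceq\Gamma_{G'}\preceq\Gamma,\qquad w\le w'\le400N^2w.$$

### 4.2 Contracting without displacing mass

The elementary operation is a version of the unbiased update of Li and Schild (2018) and Bravo-Hermsdorff and Gunderson (2019).

Let $e$ be an edge of an admissible graph, with incidence vector $b_e$. Put $r=b_e^\top Kb_e$ and $\rho=w_er\in[0,1]$. A *random step* on $e$ draws
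$$\xi=\pm\frac{w_e}{\max(\rho,1-\rho)}$$
with a fair sign, and adds $\xi/(1-\xi r)$ to $w_e$. Weight zero means deletion and infinite weight means contraction. Parallel edges are merged.

**Lemma 4.2.** A random step preserves admissibility and never merges two terminals. It removes an edge with probability at least $1/2$. Moreover $|\xi|\le2w_e$, and the lifted quantities change by
$$K\to K-\xi Kb_eb_e^\top K,\qquad zx\to zx-\xi(\nabla_ezx)Kb_e,\qquad S(x)\to S(x)+\xi(\nabla_ezx)^2.$$

Preserving $S$ alone would allow contraction sets to collect mass from distant parts of the graph. A second quadratic form prevents this. With the index $0$ referring to $G'$, let
$$\Phi_H(x)=\sum_{u\in V}\mu_u\sum_{c,d\in\mathcal T}h^0_c(u)\,h^H_d(u)\,(x_c-x_d)^2.$$
This compares the terminal that $u$ reaches in $G'$ with the one that it reaches in $H$. It is linear in $h^H$, so it is a martingale under random steps.

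**Lemma 4.3.** Put $\Psi_H(x)=\sum_{e=uv}w^H_e\,(\tau_H(u)+\tau_H(v))\,(\nabla_ez_Hx)^2$. Then
$$\Phi_H(x)=\Psi_0(x)+\Psi_H(x)+\|z_Hx-z_0x\|^2.$$

Thus $\Phi_H$ controls both the change in harmonic functions and the energy carried by edges with long hitting times.

The increments of $\Phi$ need not have low rank. They are handled by the next estimate, which is in the spirit of the localization of electrical flows (Schild et al., 2018; Gurel-Gurevich et al., 2026). What matters here is that its main term is the overlap $\nu(h)=\sum_u\nu_uh(u)$.

**Lemma 4.4 (Localization).** Let $H$ be admissible, let $h=h_d^H$, and let $\nu\ge0$ be a measure with $f=K_H\nu\le A$. For $0<\zeta\le1$,
$$\sum_ew_e|\nabla_ef|\,|\nabla_eh|\le3\log(2/\zeta)\,\big(\nu(h)+\zeta\nu(V)\big)+\zeta A\|h\|_{L_H}^2.$$

**Proposition 4.5.** Let $G'$ satisfy Proposition 4.1. With probability at least $1/2$, a sequence of random steps yields a coarsening $H$ with $O(k\ell^2(\ell^2+\delta^{-2}))$ edges such that
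$$(1-\delta)S_0\preceq S_H\preceq(1+\delta)S_0,\qquad\Phi_H\preceq5TS_0,\qquad\tau_H\le10NT.$$

### 4.3 Removing spurious modes

Some vertices of $H$ may have very long hitting times and so create false small eigenvalues. Let
$$\chi(t)=(T/\delta)\log(1+\delta t/T).$$
Form $\widehat H$ from $H$ by multiplying the weight of each edge $uv$ with $\tau_H(u)\ne\tau_H(v)$ by
$$\frac{\tau_H(u)-\tau_H(v)}{\chi(\tau_H(u))-\chi(\tau_H(v))}.$$
This replaces the hitting times exactly by $\chi(\tau_H)$. The cost in energy is bounded by $\Psi_H$.

**Proposition 4.6.** The graph $\widehat H$ is an $(\epsilon,22\ell T/\delta)$-approximation of $G$.

Since $T=21\ell/(\delta\lambda)$, this proves Theorem 3.2(a). The conclusions of each random stage can be checked directly, so a failed stage is simply repeated.

## 5 Conclusions

With reweighting, coarsening is almost as accurate as truncating the eigendecomposition. Connected contraction sets, piecewise constant lifting and the minor property together cost only polylogarithmic factors.

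Several questions remain. The algorithm is polynomial, but it is not nearly linear and has not been tested numerically. For fixed $\epsilon$ and polynomially bounded weights, the worst-case loss in $\eta$ at size $k\,\mathrm{polylog}\,N$ lies between $\log N$ and $\log^2N$. It is also open whether $\ell$ can be replaced by $\log(2k)$ throughout.

## A Deferred proofs

The proofs use the matrix Freedman inequality (Tropp, 2011). Let $Y_i$ be a martingale of symmetric $D\times D$ matrices whose increments $X_i$ have norm at most $B$. Put $\Sigma_i=\sum_{j\le i}\mathbb E[X_j^2\mid\text{past}]$. Then
$$\Pr\big[\exists i:\ \|Y_i-Y_0\|\ge a,\ \|\Sigma_i\|\le\sigma^2\big]\le2D\exp\Big(-\frac{a^2}{2\sigma^2+2Ba/3}\Big).\tag{3}$$

### A.1 Proof of Corollary 3.3

The function $F(t)=qt/(1+qt)$ is operator monotone on $[0,\infty)$. By concavity, $F((1+a)t+a')\le F(t)+a+qa'$ for $a,a'\ge0$. Apply this to
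$$\Gamma_H\preceq(1+\epsilon)\Gamma+\eta I\qquad\text{and}\qquad\Gamma\preceq(1+2\epsilon)\Gamma_H+2\eta I.$$
It gives $\|F(\Gamma)-F(\Gamma_H)\|\le2(\epsilon+q\eta)$. The operator $F(\Gamma)-F(\Gamma_H)$ is the difference of the two resolvents.

The nonzero eigenvalues of $\Gamma_H$ are $1/\tilde\lambda_2,\dots,1/\tilde\lambda_n$. By the min-max theorem, its $(j-1)$-st largest eigenvalue is within $\epsilon/\lambda_j+\eta\le2\epsilon/\lambda_j$ of $1/\lambda_j$. This proves the second claim.

For the third, take $q=\lambda_j$, so that the resolvents differ by at most $4\epsilon$. The gap below the $j$-th largest eigenvalue of the original resolvent is $\gamma\ge(\lambda_{j+1}-\lambda_j)/(4\lambda_{j+1})$. If $4\epsilon\le\gamma/2$, the $\sin\Theta$ theorem of Davis and Kahan (1970) gives $\|\sin\Theta\|\le8\epsilon/\gamma$. Otherwise this bound is trivial. ∎

### A.2 Proof of Corollary 3.4

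Let $y=x-\Pi x$. Then $y\perp1$ and $\Gamma_Hy=0$, so $\langle y,\Gamma y\rangle\le2\eta\|y\|^2$. Hence
$$\|y\|^2=\langle y,x\rangle\le\langle y,\Gamma y\rangle^{1/2}\|x\|_L\le\sqrt{2\eta}\,\|y\|\,\|x\|_L.$$
Now take $x=1_A$, and let $A'$ be the union of the contraction sets with more than half of their mass in $A$. Since $\min(p,1-p)\le2p(1-p)$, we have $\mu(A\triangle A')\le2\|y\|^2$. ∎

### A.3 Proofs of Propositions 3.5–3.7

*Proposition 3.5.* The rank of $\Gamma_H$ is at most $k-1$, so it annihilates a unit vector $b\in\operatorname{span}(\varphi_2,\dots,\varphi_{k+1})$. Evaluate the lower bound of Definition 3.1 at $b$.

*Proposition 3.6.* Let $N=2^D$. The eigenvalue $2j$ has multiplicity $\binom Dj$, and $\sum_{j\le D/10}\binom Dj\le2^{D/2}$. Hence $\lambda_{k+1}\ge D/5$.

Given its contraction set, a uniformly random vertex has conditional entropy at least $D/3$ bits. Some coordinate $x\in\{\pm1\}$ therefore has conditional entropy at least $1/3$. The entropy of a sign is at most its standard deviation, so Jensen's inequality gives $\|x-\Pi x\|^2\ge\|x\|^2/9$. Since $\|x\|_L^2=2\|x\|^2$, Corollary 3.4 gives $\eta\ge1/36\ge D/(180\lambda_{k+1})$.

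*Proposition 3.7.* The coarse graph is a path with unit weights and total mass $N$. A function $y$ of mean zero on it satisfies
$$\|y\|^2\le\tfrac N4(\max y-\min y)^2\le\tfrac{Nn}4\|y\|_L^2.$$
Together with $\lambda_2\le\pi^2/N^2$, this gives the first claim.

For the second, subtract the mean of $y$. Then $\|\varphi_2-y\|\le1/2$ and $\|y\|_L\le\frac32\sqrt{\lambda_2}$, so $\tilde\lambda_2\le9\lambda_2$. The first claim now gives $n\ge4N/(9\pi^2)$. ∎

### A.4 Proof of Proposition 4.1

Consider step $j$. Let $L_-$ and $L_+$ be the Laplacians before and after it, and put $\Delta_-=M^{-1}L_-$. Write $c=c_j$ and $a=\delta/(Jp_c)$, so that $g=1+aR(\cdot,c)\ge1$.

The matrix $R$ is stochastic, and $\mu_uR(u,v)$ is symmetric. From $\Delta_-R=q(I-R)$,
$$(L_-g)(u)=-q\mu_u(g_u-1)\qquad(u\ne c).\tag{4}$$
Expanding the sum over neighbors gives, for every function $F$,
$$L_+(F/g)=g\,L_-F-F\,L_-g.\tag{5}$$

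**A kernel of small total sensitivity.** Let $\bar R=Re^{-\Delta_-/q}$, a stochastic matrix with positive entries. Restricting the integral $R=\int_0^\infty qe^{-qt}e^{-t\Delta_-}dt$ to $t\ge1/q$ shows that $R\ge e^{-1}\bar R$ entrywise. Put $s_c=\max_u\bar R(u,c)$. We claim that
$$\sum_cs_c\le2k.$$
The argument is standard in sensitivity sampling (Langberg and Schulman, 2010).

Weights only increase, so the $(k+1)$-st eigenvalue of $\Delta_-$ is at least $\lambda$. Thus $\bar R=\bar R_k+\mathcal E$, where $\bar R_k$ has rank $k$ and $\|\mathcal E\|\le e^{-\lambda/q}=e^{-3\ell}$. Each row of $\mathcal E$ has $\ell_1$-norm at most $\sqrt{NW}e^{-3\ell}\le N^{-2}$.

Choose $k$ rows of $\bar R_k$ that span maximal volume. By Cramer's rule, every row is a combination of these with coefficients in $[-1,1]$. Hence $\sum_cs_c\le k(1+N^{-2})+N^{-1}\le2k$.

**Test functions.** Equip $\mathbf U=\operatorname{span}(\varphi_2,\dots,\varphi_k)$ with the inner product $x^\top Ly$, and identify quadratic forms on it with matrices. For $x\in\mathbf U$, start from $f_0=x$. With $f=f_{j-1}$, define
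$$f_j=f(c)+\frac{f-f(c)}g,\qquad Q_j(x)=\|f_j\|_{L_+}^2+q\|f_j-x\|^2.$$
Each $f_j$ is linear in $x$, and $Q_0=I$.

Apply (5) to $F=f-f(c)$, which vanishes at $c$, and then use (4). This gives
$$\|f_j\|_{L_+}^2=\|f\|_{L_-}^2+q\sum_u\mu_u\frac{g_u-1}{g_u}\,(f(u)-f(c))^2.$$
By convexity, $(f_j(u)-x_u)^2\le(f(u)-x_u)^2+(g_u-1)(f(c)-x_u)^2$. Therefore $Q_j\preceq Q_{j-1}+aD_c$, where
$$D_c(x)=q\sum_u\mu_uR(u,c)\big[(f(u)-f(c))^2+(x_u-f(c))^2\big].$$
The bracket is at most $3(f(u)-f(c))^2+2(x_u-f(u))^2$. Since $q(I-R)\preceq\Delta_-$,
$$\sum_cD_c(x)\le6q\langle f,(I-R)f\rangle+2q\|x-f\|^2\le6Q_{j-1}(x).\tag{6}$$

The sampling probabilities are
$$p_c=\frac12\,\frac{s_c}{\sum_vs_v}+\frac12\,\frac{\operatorname{tr}D_c}{\sum_v\operatorname{tr}D_v}.\tag{7}$$
If all traces vanish, replace the second ratio by $1/N$.

**The Green's operator.** Let $Z_j=aD_{c_j}$ as long as $Q_0,\dots,Q_{j-1}\preceq2I$, and let $Z_j=0$ afterwards. By (6) and (7),
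$$0\preceq Z_j\preceq\frac{24k\delta}JI,\qquad\mathbb E[Z_j\mid\text{past}]\preceq\frac{12\delta}JI.$$
The centered partial sums therefore have predictable variation at most $288k\delta^2/J$. By (3), they all have norm less than $\delta$, except with probability $2ke^{-\Omega(J/k)}\le0.1$. On that event, induction gives $Q_j\preceq(1+13\delta)I\preceq2I$ for every $j$.

Given $b\perp1$, let $x$ be the projection of $\Gamma b$ onto $\mathbf U$. Then
$$\beta:=\|x\|_L^2=\langle b,x\rangle\ge\langle b,\Gamma b\rangle-\|b\|^2/\lambda.$$
Using $f_J$ in (1),
$$\langle b,\Gamma_{G'}b\rangle\ge2\beta+2\langle b,f_J-x\rangle+q\|f_J-x\|^2-Q_J(x)\ge(1-13\delta)\beta-\frac{\|b\|^2}q.$$
Since $1/\lambda+1/q\le T$, this is the claimed lower bound. The upper bound follows from $w'\ge w$.

**Hitting times.** Let $F_j=1/(g_1\cdots g_j)$, where $g_i$ is the multiplier of step $i$. Let $L_j$ be the Laplacian after step $j$. We claim that
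$$L_jF_j\ge q\mu(1-F_j)\quad\text{outside }\{c_1,\dots,c_j\}.$$
This holds for $j=0$. For the inductive step, (4) and (5) give
$$L_jF_j\ge q\mu\big[g_j(1-F_{j-1})+F_{j-1}(g_j-1)\big]=q\mu\,g_j(1-F_j)\ge q\mu(1-F_j).$$

Fix $u$. The variable $a\bar R(u,c_j)$ lies in $[0,4k\delta/J]$ and has conditional mean $\delta/J$. By (3) and a union bound, its sum over $j$ is at least $\delta/2$ for every $u$, except with probability $2Ne^{-\Omega(J/k)}\le0.1$.

On that event $g_1\cdots g_J\ge1+\delta/(2e)$, so $1-F_J\ge\delta/7$. Hence $L_J(TF_J)\ge\mu$ outside $\mathcal T$. The maximum principle gives $\tau_{G'}\le TF_J\le T$.

**Weights.** Each $g_j(u)$ has conditional mean $1+\delta/J$, so $g_1(u)\cdots g_J(u)$ has mean at most $2$. With probability at least $0.9$, this product is at most $20N$ for all $u$. The three events hold together with probability at least $0.7$. ∎

### A.5 Proof of Lemma 4.2

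Let $\sigma=\xi/(1-\xi r)$ be the change of weight, so that $\xi=\sigma/(1+\sigma r)$.

For the positive sign, $\xi r\le1$, with equality exactly when $\rho\ge1/2$. In that case $e$ is contracted. Since then $r>0$, its endpoints are not both terminals.

For the negative sign, $\sigma=-w_e/(\rho+\max(\rho,1-\rho))\ge-w_e$, with equality exactly when $\rho\le1/2$. In that case $e$ is deleted. Since $1+\sigma r=1-\rho>0$, the Laplacian restricted to the non-terminals stays invertible, so the graph stays admissible.

For finite $\sigma$, the formula for $K$ is the Sherman–Morrison identity. The proposed new extension $z'x$ has the correct terminal values. Outside $\mathcal T$,
$$(L+\sigma b_eb_e^\top)z'x=(-\xi+\sigma-\sigma\xi r)(\nabla_ezx)\,b_e=0.$$
Its energy equals $(zx)^\top(L+\sigma b_eb_e^\top)z'x=S(x)+\xi(\nabla_ezx)^2$. Contraction is the limit $\sigma\to\infty$. ∎

### A.6 Proof of Lemma 4.3

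Let $\mathrm{Var}_H=z_H(x^2)-(z_Hx)^2$. At $u$, this is the variance of $x_d$ under the distribution $h_d^H(u)$. The inner sum in $\Phi_H(x)$ equals
$$\mathrm{Var}_0(u)+\mathrm{Var}_H(u)+(z_Hx-z_0x)(u)^2.$$
The function $\mathrm{Var}_H$ vanishes on $\mathcal T$. Elsewhere,
$$(L_H\mathrm{Var}_H)(u)=\sum_{e\ni u}w_e^H(\nabla_ez_Hx)^2.$$
Hence $\sum_u\mu_u\mathrm{Var}_H(u)=\tau_H^\top L_H\mathrm{Var}_H=\Psi_H(x)$. The same holds for $G'$. ∎

### A.7 Proof of Lemma 4.4

Rescale $\nu$ so that $A=1$. Put $\tilde f=f+\zeta^2$ and $\tilde h=h+\zeta$. Both take values in $(0,2]$, where $\psi(t)=t\log(2/t)$ is nonnegative.

For a positive function $y$,
$$L\psi(y)=\mathcal B_y+\psi'(y)Ly,\qquad \mathcal B_y(u)=\sum_vw_{uv}\Big(y_v\log\frac{y_v}{y_u}-y_v+y_u\Big).\tag{8}$$
The expression in parentheses equals $\int_{y_u}^{y_v}(y_v-t)\,dt/t$. It is therefore at least $(y_u-y_v)^2/(2(y_u+y_v))$.

Set $I_1=\sum_u\tilde h_u\mathcal B_{\tilde f}(u)$ and $I_2=\sum_u\tilde f_u\mathcal B_{\tilde h}(u)$. For $e=uv$, let $\kappa_e=(\tilde h_u+\tilde h_v)/(\tilde f_u+\tilde f_v)$. Then
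$$I_1+I_2\ge\sum_e\frac{w_e}2\Big(\kappa_e(\nabla_ef)^2+\kappa_e^{-1}(\nabla_eh)^2\Big)\ge\sum_ew_e|\nabla_ef|\,|\nabla_eh|.$$

*Bound on $I_1$.* The vector $L\tilde h$ is supported on $\mathcal T$ and sums to zero. So $\tilde h^\top Ly=0$ whenever $y$ is constant on $\mathcal T$. Applying this to $\psi(\tilde f)$ and to $f$, and using (8),
$$I_1=\sum_u\tilde h_u\big(\psi'(\zeta^2)-\psi'(\tilde f_u)\big)(Lf)(u)=\sum_{u\notin\mathcal T}\nu_u\tilde h_u\log\frac{\tilde f_u}{\zeta^2}\le\nu(\tilde h)\log\frac2{\zeta^2}.$$

*Bound on $I_2$.* The function $f$ vanishes on $\mathcal T$, and $Lh$ vanishes elsewhere. Also $Lf\le0$ on $\mathcal T$. By (8),
$$\sum_uf_u\mathcal B_{\tilde h}(u)=(Lf)^\top\psi(\tilde h)\le\nu(\psi(\tilde h))\le\nu(\tilde h)\log\frac2\zeta.$$
The remaining part of $I_2$ is
$$\zeta^2\sum_u\mathcal B_{\tilde h}(u)=\zeta^2\sum_ew_e\,\nabla_eh\,\nabla_e\log\tilde h\le\zeta\|h\|_L^2.$$
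Adding the three bounds proves the lemma. ∎

### A.8 Proof of Proposition 4.5

The following lemma isolates the edge-selection argument of Li and Schild (2018), in a form that allows increments of any rank.

**Lemma A.1.** Let $Y^{(1)},Y^{(2)}$ be symmetric matrices of dimensions $D_1,D_2$ that depend on the current graph. Suppose that, whenever the graph belongs to a given class of *good* graphs, there are matrices $B_e^{(i)}\succeq0$ such that:

- a random step on $e$ changes $Y^{(i)}$ by a mean-zero increment $X$ with $-2B_e^{(i)}\preceq X\preceq2B_e^{(i)}$;
- $\sum_eB_e^{(i)}\preceq\alpha_iI$ and $\sum_e\operatorname{tr}B_e^{(i)}\le\beta_i$, where $\alpha_i\ge1$ and $\beta_i>0$.

Let $m_*=\lceil C\max_i\alpha_i\beta_i\log(2D_i)\rceil$. While the graph is good and has $m>m_*$ edges, take a random step on a uniformly chosen edge among those with $\operatorname{tr}B_e^{(i)}\le4\beta_i/m$ for both $i$.

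The expected number of steps is at most twice the initial number of edges. With probability at least $0.8$, both matrices stay at distance less than $1$ from their initial values, up to and including the last step.

*Proof.* At least $m/2$ edges are eligible. Drop the index $i$.

An increment can be written as $X=2B_e^{1/2}ZB_e^{1/2}$ with $Z$ symmetric and $\|Z\|\le1$. Hence $X^2\preceq4\|B_e\|B_e$, and
$$\|X\|\le8\beta/m_*,\qquad\mathbb E[X^2\mid\text{past}]\preceq(32\alpha\beta/m^2)I.$$
By Lemma 4.2, the expected number of steps at any given $m$ is at most two. The sum of $m^{-2}$ over all steps thus has mean at most $2/m_*$. With probability at least $0.9$, it is at most $20/m_*$.

Apply (3) with $a=1$ and $\sigma^2=640\alpha\beta/m_*$. For large $C$, its right side is at most $0.05$ for each $i$. ∎

Matrices of dimension zero are ignored when the lemma is applied.

To prove the proposition, let $s=|\mathcal T|=O(k\ell)$. Regard quadratic forms as matrices on $\mathbb R^{\mathcal T}$ modulo constants, with the inner product given by $S_0$. Call $H$ good if it satisfies the three displayed conditions of the proposition. The graph $G'$ is good, since Lemma 4.3 gives $\Phi_0=2\Psi_0\preceq4TS_0$.

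*The first matrix.* Take $Y^{(1)}=S_H/\delta$ and $B_e^{(1)}(x)=w_e(\nabla_ez_Hx)^2/\delta$. These forms sum to $S_H/\delta$, so one may take $\alpha_1=2/\delta$ and $\beta_1=2s/\delta$.

*The second matrix.* Take $Y^{(2)}=\Phi_H/T$. Put $\nu_c=\mu h_c^0$ and $f_c=K_H\nu_c$, so that
$$\Phi_H(x)=\sum_{c,d}\nu_c(h_d^H)(x_c-x_d)^2.$$
By Lemma 4.2, a step on $e$ changes $\nu_c(h^H_d)$ by $-\xi\,\nabla_ef_c\,\nabla_eh^H_d$. One may therefore take
$$B_e^{(2)}(x)=\frac{w_e}T\sum_{c,d}|\nabla_ef_c|\,|\nabla_eh_d^H|\,(x_c-x_d)^2.$$

For good $H$, the following crude bounds hold.

- $f_c\le\tau_H\le10NT$.
- $\nu_c(V)\le NW\le2N^2W^2T$, because $1/T\le\lambda\le2NW$.
- $\|h_d^H\|_{L_H}^2\le2S_0(1_d)\le800N^3W$, because $S_0(1_d)$ is at most the degree of $d$ in $G'$.
- $\sum_{c,d}(x_c-x_d)^2\le N^3S_0(x)$, because $G'$ is connected and $w'\ge1$.

Apply Lemma 4.4 to each pair $c,d$ with $A=10NT$ and $\zeta=(3NW)^{-7}$. Multiply by $(x_c-x_d)^2$ and sum. The bounds above give
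$$\sum_eB_e^{(2)}\preceq C\ell\,(\Phi_H/T+S_0)\preceq6C\ell\,S_0.$$
So $\alpha_2=O(\ell)$ and $\beta_2=O(\ell s)$ are valid. Since $\log(2s)\le\ell$, we get $m_*=O(k\ell^2(\ell^2+\delta^{-2}))$.

*Conclusion.* By Lemma A.1, the conditions on $S_H$ and $\Phi_H$ persist with probability at least $0.8$. Each $\tau_H(u)$ is a nonnegative martingale with initial value at most $T$. By the maximal inequality and a union bound, $\tau_H\le10NT$ persists with probability at least $0.9$.

On both events, the process ends at a good graph with at most $m_*$ edges. This graph is connected, because it is admissible and $S_H\succeq(1-\delta)S_0$. It arose from contractions, deletions and reweightings, so it is a coarsening of $G$. ∎

### A.9 Proof of Proposition 4.6

Put $\widehat T=\ell T/\delta$. By construction, $L_{\widehat H}\chi(\tau_H)=L_H\tau_H$. Therefore
$$\tau_{\widehat H}=\chi(\tau_H)\le(T/\delta)\log(1+10N\delta)\le\widehat T.$$

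By the mean value theorem, the multiplier of the edge $uv$ lies between $1$ and $1+\delta(\tau_H(u)+\tau_H(v))/T$. Lemma 4.3 gives $\Psi_H\preceq5TS_0$. Hence
$$S_H(x)\le S_{\widehat H}(x)\le\|z_Hx\|_{L_{\widehat H}}^2\le S_H(x)+5\delta S_0(x).$$
In particular,
$$(1-\delta)S_0\preceq S_{\widehat H}\preceq(1+6\delta)S_0.\tag{9}$$

Harmonic extensions are orthogonal in energy to functions that vanish on $\mathcal T$. So the same chain of inequalities gives $\|z_Hx-z_{\widehat H}x\|_{L_{\widehat H}}^2\le5\delta S_0(x)$. By (2), $\|z_Hx-z_{\widehat H}x\|^2\le5\ell TS_0(x)$. Lemma 4.3 also gives $\|z_Hx-z_0x\|^2\le5TS_0(x)$. Hence $\|z_{\widehat H}x-z_0x\|^2\le20\ell TS_0(x)$, and for every $b$,
$$2|\langle b,z_{\widehat H}x-z_0x\rangle|\le\delta S_0(x)+20\widehat T\|b\|^2.\tag{10}$$

Fix $b\perp1$, and let $X$ be $G'$ or $\widehat H$. In (1), split the test function into a harmonic extension and a function vanishing on $\mathcal T$. By (2),
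$$\theta_X\le\langle b,\Gamma_Xb\rangle\le\theta_X+(\max\tau_X)\|b\|^2,\qquad\theta_X:=\max_x\big(2\langle b,z_Xx\rangle-S_X(x)\big).$$
Equations (9) and (10) give
$$\frac{\theta_{G'}}{1+7\delta}-20\widehat T\|b\|^2\le\theta_{\widehat H}\le\frac{\theta_{G'}}{1-2\delta}+20\widehat T\|b\|^2.$$
All Green's operators annihilate constants. Combining the last two displays with Proposition 4.1 therefore yields
$$(1-20\delta)\Gamma-22\widehat TI\ \preceq\ \Gamma_{\widehat H}\ \preceq\ (1-2\delta)^{-1}\Gamma+21\widehat TI.$$
Since $\delta=\epsilon/20$, the claim follows. ∎

### A.10 Proof of Theorem 3.2(b)

Start from the graph $\widehat H$ of part (a), with $n$ vertices and $\eta=22\widehat T$. Work in the space of mean-zero functions on $\widehat H$.

Let $\mathbf A$ be spanned by the top $\min(k,n)-1$ eigenvectors of $\Gamma_{\widehat H}$, and let $\mathbf B$ be its orthogonal complement. By the min-max theorem, $\Gamma_{\widehat H}$ is at most $(1+\epsilon)/\lambda+\eta\le2\eta$ on $\mathbf B$. Put
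$$\omega=20\eta\max(1,n/k)\log(2n).$$

Declare a single vertex to be the only terminal. For a graph $H$ reached by random steps,
$$\langle b,\Gamma_Hb\rangle=(Mb)^\top K_H(Mb)=\sum_ew_e(\nabla_eK_HMb)^2.\tag{11}$$
A step on $e$ changes this form by $-\xi(\nabla_eK_HMb)^2$. Apply Lemma A.1 to the following two matrices.

- $Y^{(1)}$ is the form (11) on $\mathbf A$, divided by $\epsilon$, in the inner product given by $\Gamma_{\widehat H}$.
- $Y^{(2)}$ is the form (11) on $\mathbf B$, divided by $\omega$, in the inner product $\langle\cdot,\cdot\rangle$.

The matrices $B_e^{(i)}$ are the corresponding summands of (11). Call $H$ good if both matrices are at distance less than $1$ from their initial values and $\operatorname{tr}Y^{(2)}\le k/\log(2n)$.

Initially $\|Y^{(2)}\|\le1$. So one may take
$$(\alpha_1,\beta_1)=(2/\epsilon,\ 2k/\epsilon),\qquad(\alpha_2,\beta_2)=(2,\ k/\log(2n)).$$
Since $D_1\le k$ and $D_2\le n$, this gives $m_*=O(k\log(2k)/\epsilon^2)$.

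The trace of $Y^{(2)}$ is a nonnegative martingale with initial value at most $k/(10\log(2n))$. It respects its bound with probability at least $0.9$. Hence, with probability at least $0.7$, the process ends at a good connected graph $H$ with at most $m_*$ edges. Its form (11) is within a factor $1\pm\epsilon$ of the initial one on $\mathbf A$, and is at most $2\omega\|b\|^2$ on $\mathbf B$.

Write $b=a+a'$ with $a\in\mathbf A$ and $a'\in\mathbf B$. Since $\Gamma_H\succeq0$,
$$2|\langle a,\Gamma_Ha'\rangle|\le\epsilon\langle a,\Gamma_Ha\rangle+\epsilon^{-1}\langle a',\Gamma_Ha'\rangle.$$
Also, $\langle a,\Gamma_{\widehat H}a\rangle$ is within $2\eta\|b\|^2$ of $\langle b,\Gamma_{\widehat H}b\rangle$. Thus $H$ approximates $\widehat H$ with relative error $3\epsilon$ and additive error $O(\omega/\epsilon)$. It therefore approximates $G$ with relative error $5\epsilon$ and additive error $O(\omega/\epsilon)$.

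Finally, $n/k=O(\ell^4/\epsilon^2)$ and $\log(2n)\le\ell$, so $\omega/\epsilon=O(\ell^7/(\epsilon^5\lambda))$. Replacing $\epsilon$ by $\epsilon/5$ completes the proof. ∎
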